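\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\done}{\hfill$\Box$\par\medskip}
\newcommand{\start}{{\rm start}}
\newcommand{\fin}{{\rm end}}

\begin{document}
\title{Isolating Bratteli-Vershik systems in cellular automata}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An invariant set of a cellular automaton is {\em isolated} (or {\em locally maximal}) if it consists of all orbits which stay forever in some clopen set. We show that a zero-dimensional homeomorphism without periodic points is conjugate to an isolated set of a one-dimensional cellular automaton if and only if it is effective and has finite entropy. The automaton can be taken to be reversible, and to depend only on a bound for the entropy. Thus the minimal Cantor systems which can be isolated are exactly the finite entropy adic systems with a computable Bratteli diagram. It follows that Hochman's simulation theorem holds in dimension two for every effective system of finite entropy with a periodic point. We also construct minimal effective systems of arbitrarily small entropy for which it fails.
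\end{abstract}

\section{Introduction}

Pivato and Yassawi \cite{py} proved that a Bratteli-Vershik (`adic') system is conjugate to a subsystem of a one-dimensional cellular automaton (CA) whenever its diagram is focused and has bounded width. Coven and Yassawi \cite{cy}, extending \cite{cpy}, did the same for all odometers. An embedding does not mean that the automaton defines the system, since the initial configuration can hold an infinite description of it. A subsystem is defined by finitely many local rules when it is {\em isolated}, that is, when it consists of all orbits that never leave a given clopen set. The isolated sets of the shift map are the subshifts of finite type (SFTs). For general CA we prove:

\begin{theorem}\label{main}
For an aperiodic system $(X,T)$, the following are equivalent.
\begin{enumerate}
\item $(X,T)$ is conjugate to an isolated set of a one-dimensional CA.
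\item $(X,T)$ is conjugate to an isolated set of a reversible one-dimensional CA.
\item $(X,T)$ is effective and has finite entropy.
\end{enumerate}
Moreover, for each integer $K\geq 2$, one reversible CA $\Phi_K$ serves for all aperiodic effective systems of entropy less than $\log K$.
\end{theorem}

The terms are defined in Section \ref{prelim}. In particular, a minimal Cantor system can be isolated if and only if it has finite entropy and a computable Bratteli diagram (Proposition \ref{adic}).

The closest earlier result is Hochman's simulation theorem \cite{h1}. Every effective system is a factor of a one-parameter subaction of a three-dimensional SFT, and also of the limit set of a three-dimensional CA with a trivial part removed. There the given system is obtained as a factor, and the computation adds dynamics of its own. In Theorem \ref{main} the computation is timed by Rokhlin towers of $X$ itself, and the result is a conjugacy.

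Hochman asked whether two-dimensional SFTs suffice \cite{h1,h2}. They do for effective subshifts \cite{as,drs}. They do not for an example of Jeandel, which has infinite entropy (see \cite{h3,bss}). The next two theorems treat finite entropy; $\sigma_v$ denotes the vertical shift.

\begin{theorem}\label{sft}
Let $(X,T)$ be an effective system of finite entropy.
\begin{enumerate}
\item There are a two-dimensional SFT $Y$ and a clopen $\sigma_v$-invariant set $Y_0\subset Y$ such that $(Y_0,\sigma_v)$ factors onto $(X,T)$. If $X$ is aperiodic, the factor map can be taken to be a conjugacy.
\item If $X$ has a periodic point, or contains a copy of an effective subshift, then $(X,T)$ is a factor of $(Y,\sigma_v)$ for some two-dimensional SFT $Y$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{counter}
For each $\epsilon>0$ there is an effective minimal Cantor system $(X,T)$ of entropy less than $\epsilon$ such that no nonempty two-dimensional SFT $Y$ admits a morphism $(Y,\sigma_v)\to(X,T)$.
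\end{theorem}

Theorems \ref{main} and \ref{sft} are proved in Section \ref{proof}. Section \ref{examples} applies Theorem \ref{main} to substitutions and odometers, shows that aperiodicity cannot be omitted from it, and proves Theorem \ref{counter} using Toeplitz systems.

\section{Preliminaries}\label{prelim}

\subsection{Notation}

A {\em system} $(X,T)$ is a homeomorphism of a nonempty, compact, metrizable, zero-dimensional space. It is {\em aperiodic} if it has no periodic points. A {\em morphism} is a continuous map which intertwines the dynamics. A {\em factor map} is a surjective morphism and a {\em conjugacy} is a bijective one. Logarithms have base $2$.

For a finite alphabet ${\cal A}$, the shift on ${\cal A}^\Z$ is $(\sigma x)(t)=x(t+1)$. A morphism between subshifts is a {\em block code}: for some {\em radius} $\rho$, the output at $t$ depends only on the input in $[t-\rho,t+\rho]$. A CA is a block code $\Phi:{\cal A}^\Z\to{\cal A}^\Z$, and it is {\em reversible} if it is bijective. For a clopen set $U\subset{\cal A}^\Z$ put
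\[
{\rm Inv}(U):=\{{\bf y}_0 : \mbox{there is $({\bf y}_t)_{t\in\Z}$ in $U$ with $\Phi({\bf y}_t)={\bf y}_{t+1}$ for all $t$}\}.
\]
Sets of this form, with the map $\Phi$, are the {\em isolated sets} of $\Phi$. Like the subsystems in \cite{py}, they need not be $\sigma$-invariant.

We write $y\in{\cal B}^{\Z^2}$ as a sequence of {\em columns} $y_i\in{\cal B}^\Z$, $i\in\Z$. The vertical coordinate $t$ is time. The map $\sigma_v$ applies $\sigma$ to every column, and $(\sigma_hy)_i=y_{i+1}$.

\subsection{Effective systems}

Given a computable sequence of finite alphabets ${\cal A}_k$, an {\em array} is a sequence $(x^1,x^2,\ldots)$ of {\em tracks} $x^k\in{\cal A}_k^\Z$. The shift acts on all tracks at once. Following \cite{h1}, a system is {\em effective} if it is conjugate to the set of arrays which avoid, at all times, a recursively enumerable (r.e.) list of finite patterns. Block codes on arrays read finitely many tracks.

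Let $X$ be such a set of arrays and let $C$ be clopen. By compactness, $X\subset C$ if and only if this follows from finitely many translates of forbidden patterns. Hence:
\begin{quote}
{\bf (E)} The statements `$X\subset C$', `two given block codes agree on $X$' and `a given block code maps $X$ into a given SFT' are r.e. The image of $X$ under a computable sequence of block codes is effective.
\end{quote}

\begin{lemma}\label{necessary}
A system conjugate to an isolated set of a one-dimensional CA is effective and has finite entropy.
\end{lemma}

\pf Every bi-infinite orbit in $U$ lies in ${\rm Inv}(U)$, on which $\Phi$ is by hypothesis invertible. So the system is conjugate to the set of spacetime diagrams of these orbits. Taking columns as tracks, this is a set of arrays with a computable list of forbidden patterns. If $\Phi$ has radius $\rho$, the contents of $n$ adjacent cells during $t$ steps are determined by $n+2\rho t$ initial cells. So the entropy is at most $2\rho\log|{\cal A}|$. \done

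\subsection{Bratteli diagrams}

See \cite{hps,py} for properly ordered Bratteli diagrams and their adic systems. A diagram is {\em computable} if an algorithm produces its $n$th level, with its ordering, from $n$.

\begin{proposition}\label{adic}
A minimal Cantor system is effective if and only if it is conjugate to the adic system of a computable properly ordered diagram.
\end{proposition}

\pf Given the diagram, record the $n$th edge along an orbit on track $n$. The resulting arrays are those in which the edges form a path at each time, and in which, for all $n$ and $t$, the first $n$ edges at time $t+1$ are the successor of those at time $t$, or are all minimal if those at time $t$ are all maximal. These conditions are decidable.

Conversely, let $X$ be effective and minimal. A clopen set meets $X$ if and only if finitely many of its translates cover $X$. So by (E) we can decide whether it meets $X$, and we can compute cylinders shrinking to a point of $X$. The diagram in \cite[\S4]{hps} is read off from refining Kakutani-Rokhlin partitions over these cylinders. Computing the partitions requires only deciding which clopen sets meet $X$. \done

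\section{Spacetime diagrams for an effective system}\label{proof}

Throughout this section $X$ is aperiodic and effective, with entropy less than $\log K$. We first write $X$ as an inverse limit of SFTs $Z_n$ over one alphabet. We then build a two-dimensional SFT whose right half is divided into vertical strips. A point of $Z_{n+1}$ enters the $n$th strip from the right. The strip checks it, computes its image in $Z_n$, and passes that to the left. The program of the strip is dictated by Turing machines which sit at the markers of the image. Because these markers are functions of the point of $X$, nothing is added to the dynamics. For reversibility, all data are sent back to the right and uncomputed.

\subsection{A presentation over a fixed alphabet}

Let ${\cal M}(N)$ be the SFT of binary sequences in which $1$s occur with all gaps in $[N,2N)$. There is a morphism $X\to{\cal M}(N)$, by Krieger's marker argument \cite{kr}. Indeed, cover $X$ by clopen sets $C_1,\ldots,C_r$, each disjoint from its first $N-1$ images. Put $D_0=\emptyset$ and $D_j=D_{j-1}\cup(C_j\setminus\bigcup_{|p|<N}T^pD_{j-1})$, and record the visits to $D_r$.

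Suppose that $m\in{\cal M}(N)$, and that for each $\ell\in[N,2N)$ we have a list of at most $k^\ell$ words containing all $\ell$-words of a sequence $x$. Cut $x$ at the $1$s of $m$, and replace each block, of length $\ell$, by its rank in the list, written with $\ell$ digits in base $k$. Call the result, paired with $m$, the {\em rank code} of $(m,x)$. Both coding and decoding have radius $2N$.

Fix
\[
B_1:=4,\qquad B_{n+1}:=2^{B_n},\qquad N_n:=B_n^3,\qquad {\cal M}_n:={\cal M}(N_n).
\]
Then $\log N_{n+1}=3B_n$, and every polynomial in $N_{n-1}$ is $O(B_n)$. Let ${\cal C}:=\{0,1\}\times\{0,\ldots,K-1\}$.

\begin{lemma}\label{width}
$X$ is conjugate to a set $X'$ of arrays $(w^k,m^k)_{k\geq1}$, defined by an r.e.\ list of forbidden patterns, such that on $X'$
\[
w^k\in{\cal C}^\Z,\qquad m^k\in{\cal M}_k,\qquad w^k=g_k(w^{k+1}),
\]
where $g_k:{\cal C}^\Z\to{\cal C}^\Z$ is a computable sequence of block codes.
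\end{lemma}

\pf If $\xi$ is a block code on $X$, then $\xi(X)$ has at most $K^\ell$ words of each large length $\ell$. Take the rank code with respect to a morphism $X\to{\cal M}(N)$, with $N$ large. This gives a block code $X\to{\cal C}^\Z$ through which $\xi$ factors.

Starting with a constant $\pi_1$, we can therefore choose $\pi_{k+1}:X\to{\cal C}^\Z$ and block codes $g_k,g_k'$ such that, on $X$, $g_k\pi_{k+1}=\pi_k$ and $g_k'\pi_{k+1}$ is the projection to the first $k$ tracks. Choose also block codes $\mu_k:X\to{\cal M}_k$. By (E), all these codes can be found by search. The morphism $(\pi_k,\mu_k)_{k\geq1}$ is injective, and its image $X'$ is effective by (E). \done

Let $E$ be an algorithm which prints the full tables of $g_1,g_2,\ldots$ and the forbidden patterns of $X'$. We write all indices in unary, so that the radii of the codes printed in $n$ steps sum to at most $n$, and the patterns printed in $n$ steps have width at most $n$. Let $k(n)$ be the largest $k$ for which $g_1,\ldots,g_{k-1}$ are printed in $n$ steps. Then $k(n)$ is nondecreasing and unbounded.

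We have no bound on the time $E$ takes to say how $m^j$ depends on the point, so we must store $m^j$ indefinitely. For $\ell\geq N_n$, the number of $\ell$-words which contain no forbidden word of ${\cal M}_1\times\cdots\times{\cal M}_{n-1}$ is at most
\[
\prod_{j<n}(N_j+1)^{2\ell/N_j}\leq 2^\ell .
\]
List these words lexicographically, and let $s^n\in(\{0,1\}^2)^\Z$ be the binary rank code of $(m^n,(m^1,\ldots,m^{n-1}))$. A rank is computed or decoded in space $O(nN_n)$, by running through all words.

Let $e$ be a binary word and $n_0\geq4$ an integer with $|e|+3n_0\leq N_{n_0-1}$. They will be chosen in Lemma \ref{printer}. For $n\geq n_0-1$ let
\[
\iota_n:=\ \rhd\,e\,\$\,1^{n_0}\,\$\,1^n .
\]
This word has length at most $N_n$. For $m\in{\cal M}_n$, let $\tau_n(m)$ be the sequence with a copy of $\iota_n$ starting at each $1$ of $m$, and blanks elsewhere. For $n\geq n_0$, let $Z_n$ be the set of four-track sequences
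\[
z=\big(\tau_n(m^n),\ \tau_{n-1}(m^{n-1}),\ s^{n-2},\ w^{k(n)}\big),
\]
where $m^j\in{\cal M}_j$ for $j\leq n$ and $w^{k(n)}\in{\cal C}^\Z$, subject to one condition. Put $w^k:=g_k(w^{k+1})$ for $k<k(n)$. The condition is that the tracks $w^1,\ldots,w^{k(n)},m^1,\ldots,m^{n-2}$ avoid every forbidden pattern which concerns only these tracks and is printed by $E$ in $n$ steps.

Each $Z_n$ is an SFT. Its alphabet depends only on $K$; enlarge it to a vector space ${\cal Z}$ over $\F_2$. Let $F_n:Z_{n+1}\to Z_n$ be the map which preserves all the tracks $m^j$ and $w^k$ that a point of $Z_n$ encodes. Every forbidden pattern of $X'$ is excluded from $Z_n$ for large $n$. Therefore
\begin{equation}\label{limit}
X\ \cong\ \{(z_n)_{n\geq n_0} : z_n\in Z_n,\ z_n=F_n(z_{n+1})\}.
\end{equation}

\subsection{Programs}

Let ${\cal D}:={\cal Z}\times{\cal Z}\times\F_2^3$. A {\em stream} is an element $(u,v,r)$ of ${\cal D}^\Z$, where $r=(r_1,r_2,r_3)$. Write $[u,v]$ for the stream with $r\equiv(0,1,0)$. The {\em instructions} are the following maps on streams:
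\begin{itemize}
\item {\sf idle}, the identity;
\item apply $\sigma$, or $\sigma^{-1}$, to $u$ alone;
\item for $k\neq l$ and $S\subset{\cal Z}$, add $1_S(u(t))\,r_l(t)$ to $r_k(t)$ for all $t$;
\item for $\zeta\in{\cal Z}$, add $r_1(t)\zeta$ to $v(t)$ for all $t$;
\item {\sf check}, the identity restricted to streams with $r_1\equiv0$.
\end{itemize}
There are finitely many instructions. Each has radius at most one, and its inverse is an instruction. A {\em program} is a word $\phi_1\cdots\phi_L$ of instructions, and denotes the partial map $\phi_1\circ\cdots\circ\phi_L$. The next lemma uses the commutator method of Barrington \cite{ba} and of Ben-Or and Cleve \cite{bc}.

\begin{lemma}\label{program}
There is an algorithm, depending only on $E$, which on input $\iota_n$, $n\geq n_0$, lists a program $P_n$ with the following property: $P_n[z,0]$ is defined if and only if $z\in Z_{n+1}$, and then $P_n[z,0]=[z,F_n(z)]$. The algorithm uses workspace $O(B_n)$, and $P_n$ has length $2^{O(B_n)}$. The constants do not depend on $e$, $n_0$ or $n$.
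\end{lemma}

\pf A {\em template} is a word $S_{-\rho}\cdots S_\rho$ of subsets of ${\cal Z}$. Its indicator is $\chi(t):=\prod_j1_{S_j}(u(t+j))$. Let $A_{kl}(\chi)$ be the map which adds $\chi r_l$ to $r_k$. If $\chi$ is a single factor $1_{S_j}(u(t+j))$, then $A_{kl}(\chi)$ is an instruction conjugated by $|j|$ shifts. If $\{k,l,l'\}=\{1,2,3\}$, the commutator identity for elementary matrices over $\F_2$ gives
\[
A_{kl}(\chi\chi')=\big(A_{kl'}(\chi)\,A_{l'l}(\chi')\big)^2 .
\]
Halving the template repeatedly, we obtain a program of length $O(\rho^3)$ for $A_{12}(\chi)$. Given access to the template, it can be listed in workspace $O(\log\rho)$, since the recursion has depth $O(\log\rho)$ and stores boundedly many bits per level.

Now apply $A_{12}(\chi)\,\phi\,A_{12}(\chi)$ to $[u,v]$. If $\phi={\sf check}$, this rejects the $u$ in which the template occurs, and otherwise does nothing. If $\phi$ adds $r_1\zeta$ to $v$, it adds $\zeta$ to $v$ at each occurrence of the template. The program $P_n$ is a concatenation of such pieces.

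The first two tracks of $Z_{n+1}$ have the form $\tau_j(m)$, for $j=n+1$ and $j=n$. This form is characterized by four conditions: two symbols $\rhd$ are at least $N_j$ apart; any $2N_j-1$ consecutive cells contain a $\rhd$; each $\rhd$ starts a copy of $\iota_j$; and each nonblank symbol lies in such a copy. We enforce them by rejecting $O(N_{n+1})$ templates of length $O(N_{n+1})$. These are listed using counters, in space $O(\log N_{n+1})=O(B_n)$.

The remaining conditions say that the third track is a valid $s^{n-1}$, that the fourth lies in ${\cal C}^\Z$, and that certain patterns of width at most $n+1$ do not occur in the decoded tracks. These conditions have radius $O(N_{n-1})$. So does $F_n$, which copies the second track to the first and computes its other three tracks from $s^{n-1}$ and $w^{k(n+1)}$. The conditions and the local rule of $F_n$ can be evaluated in space polynomial in $N_{n-1}$, by decoding ranks and running $E$ for $n+1$ steps. Run through all words over ${\cal Z}$ of the required length $O(N_{n-1})$. Reject a word if it violates a condition; otherwise add to $v$ the value of the local rule on it. This takes space $O(B_n)$ and produces $2^{O(B_n)}$ instructions. \done

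We take Turing machines in the form where each step either rewrites the scanned symbol or moves the head. Such a machine is {\em reversible} if its inverse is also deterministic. We use the following theorem of Bennett \cite{be} (see \cite{lmt} for a better space bound). A deterministic machine can be replaced by a reversible one which, on any input on which the original halts within space $s$, input included, appends the same output to the input, erases everything else, and uses space $O(s^2)$. As usual, several tapes can be merged into one at a constant cost in space.

\begin{lemma}\label{printer}
There is a reversible one-tape Turing machine $M$, depending only on $K$, with the following properties. Each state is labelled by an instruction or by one of two new symbols, {\sf delay} and $\#$. Only the halting state is labelled $\#$. For each $X$ one can choose $e$ and $n_0$ so that, for all $n\geq n_0$:
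\begin{enumerate}
\item Started on the symbol $\rhd$ of $\iota_n$, the machine stays within the $N_n/2$ cells beginning there, and halts with its tape and head position restored.
\item Put $i_{n_0}:=0$, and let $i_{n+1}-i_n$ be the number of configurations in this run. Then the labels of the successive states form the word
\[
{\sf delay}^{\,4i_n+4}\ P_n\ \#
\]
with extra {\sf idle} symbols inserted before the final $\#$.
\end{enumerate}
\end{lemma}

\pf Consider a universal machine which, on input $(\iota,j)$, reads the code $e$ from $\iota$ and runs it on $(\iota,j)$ to obtain a label. Make it reversible by Bennett's theorem. For $j=1,2,\ldots$, the machine $M$ calls this subroutine, passes through a state carrying the returned label, runs the subroutine backwards, and increments $j$. The loop is reversible, because $j=1$ only on entry. When the subroutine returns $\#$, $M$ instead retraces its whole computation, using a copy of its states labelled {\sf idle}, and then halts. All states not mentioned are labelled {\sf idle}.

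Now that $M$ is fixed, let $e$ be the code of the following algorithm. On input $(\iota_n,j)$, it computes $i_n$ by simulating $M$ on $\iota_{n_0},\ldots,\iota_{n-1}$. It then returns the $j$th letter of ${\sf delay}^{4i_n+4}P_n\#$, using Lemma \ref{program} and a counter. The algorithm reads $e$ and $n_0$ from its input, so the definition is not circular and $e$ does not depend on $n_0$.

Suppose that (1) holds at all levels from $n_0$ to $n-1$. Then the simulations take space $O(N_{n-1})$, and $i_n\leq2^{O(N_{n-1})}$. So $e$ runs in space $O(B_n)$, and the word it returns has length $2^{O(B_n)}$. Hence $M$ halts on $\iota_n$ and uses at most $CB_n^2$ cells, where $C$ depends on $e$ but not on $n$ or $n_0$. Choose $n_0$ with $B_{n_0}\geq2C$ and $|e|+3n_0\leq N_{n_0-1}$. Then $CB_n^2\leq N_n/2$, and the lemma follows by induction. \done

\subsection{The subshift of finite type}

Let ${\cal G}$ be the alphabet whose letters consist of a tape symbol of $M$ and, optionally, a head in some state. There are block codes $G$ and $G^-$ of radius one on ${\cal G}^\Z$ which move every head one step forwards and one step backwards, respectively, whenever the heads are far apart. For $z\in{\cal Z}^\Z$, let $\start(z)\in{\cal G}^\Z$ be the first track of $z$ with a head in the initial state on each $\rhd$. Let $\fin(z)$ be the second track of $z$ with a head in the halting state on each $\rhd$. We also write $0$ for the zero stream and for the blank tape without heads.

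A {\em gate} is an instruction or one of the symbols {\sf delay}, $\#$, {\sf mirror}, {\sf void}. Each gate $q$ denotes a partial block code $\Gamma_q$ on ${\cal D}^\Z\times{\cal D}^\Z\times{\cal G}^\Z$. It is defined only on arguments of the form shown, for which the value makes sense:
\[
\begin{array}{l|l|l}
q&\mbox{argument}&\mbox{value}\\ \hline
\mbox{instruction }\phi&(a,\ b,\ c)&(\phi a,\ \phi^{-1}b,\ Gc)\\
{\sf delay}&(a,\ (u,v,r),\ c)&(a,\ (\sigma^{-1}u,v,r),\ Gc)\\
\#&([u,v],\ [u',0],\ \fin(u'))&([v,0],\ [u,u'],\ \start(u'))\\
{\sf mirror}&([u,0],\ 0,\ 0)&(0,\ [u,0],\ \fin(u))\\
{\sf void}&(0,\ 0,\ 0)&(0,\ 0,\ 0)
\end{array}
\]
Let $Y$ be the set of configurations whose columns are $y_i=(q_i,a_i,b_i,c_i)$, where $q_i$ is a gate which is constant in time, $a_i$ and $b_i$ are streams, $c_i\in{\cal G}^\Z$, and for all $i$:
\begin{description}
\item[(R1)] $(a_i,\,b_{i+1},\,c_{i+1})=\sigma^{-2}\,\Gamma_{q_i}(a_{i+1},\,b_i,\,c_i)$, and the right side is defined.
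\item[(R2)] Every head in $c_i$ is in a state labelled $q_i$.
\item[(R3)] If $q_i$ is {\sf mirror} or {\sf void}, then $q_{i-1}$ is {\sf void}.
\end{description}
Thus $a$ travels left, while $b$ and $c$ travel right. The set $Y$ is an SFT, and depends only on $K$. Put
\[
Y_0:=\{y\in Y : q_{-1}={\sf mirror}\mbox{ and } a_0=[z,0]\mbox{ for some }z\in Z_{n_0}\}.
\]

\begin{proposition}\label{conj}
$(Y_0,\sigma_v)$ is conjugate to $(X,T)$.
\end{proposition}

\pf Let $y\in Y_0$. By (R3) and (R1), the gates to the left of the mirror are {\sf void}, and $a_i=b_i=c_i=0$ for $i<0$. For $i\geq0$ we remove the travel times by putting
\[
\hat a_i:=\sigma^{-2i}a_i,\qquad \hat b_i:=\sigma^{2i+2}b_i,\qquad \hat c_i:=\sigma^{2i+2}c_i .
\]
If $q_i$ is an instruction or {\sf delay}, (R1) becomes $(\hat a_i,\hat b_{i+1},\hat c_{i+1})=\Gamma_{q_i}(\hat a_{i+1},\hat b_i,\hat c_i)$. If $q_i=\#$, it says that for some $u,v,u'$,
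\begin{equation}\label{turn}
\begin{array}{lll}
\hat a_{i+1}=[u,v],&\hat b_i=[u',0],&\hat c_i=\fin(u'),\\[2pt]
\hat a_i=[v,0],&\hat b_{i+1}=[\sigma^{4i+4}u,\,u'],&\hat c_{i+1}=\start(u').
\end{array}
\end{equation}
We claim that for each $n\geq n_0$ there is $z_n\in Z_n$ such that
\begin{equation}\label{induct}
q_{i_n}=\#,\qquad \hat a_{i_n}=\hat b_{i_n}=[z_n,0],\qquad \hat c_{i_n}=\fin(z_n),
\end{equation}
and that $z_n=F_n(z_{n+1})$. For $n=n_0$, the mirror gives the last two assertions of (\ref{induct}). Since $\fin(z_{n_0})$ contains halted heads, (R2) gives the first.

Assume (\ref{induct}) for $n$. By (\ref{turn}), $\hat c_{i_n+1}=\start(z_n)$. This consists of copies of the initial configuration of $M$ on $\iota_n$, at least $N_n$ apart. By Lemma \ref{printer} they run in step and never meet. Applying (R2) and (R1) column by column, we find that $q_{i_n+1}\cdots q_{i_{n+1}}$ is the word of labels in Lemma \ref{printer}(2). Moreover $\hat c_{i_{n+1}}$ is the first track of $z_n$, with a halted head on each $\rhd$.

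As $q_{i_{n+1}}=\#$, (\ref{turn}) gives $\hat a_{i_{n+1}}=[z_{n+1},0]$ for some $z_{n+1}\in{\cal Z}^\Z$. Moving left, this stream passes through $P_n$, and the {\sf delay} gates do not change it. By Lemma \ref{program},
\[
z_{n+1}\in Z_{n+1}\qquad\mbox{and}\qquad \hat a_{i_n+1}=[z_{n+1},F_n(z_{n+1})].
\]
Now (\ref{turn}) at $i_n$ gives $z_n=F_n(z_{n+1})$ and $\hat b_{i_n+1}=[\sigma^{4i_n+4}z_{n+1},z_n]$. After the $4i_n+4$ {\sf delay} gates we therefore have $\hat b_i=[z_{n+1},z_n]=\hat a_i$. Each instruction gate preserves the equality of $\hat b$ and $\hat a$, so $\hat b_{i_{n+1}}=[z_{n+1},0]$. Finally, the first track of $z_n$ is the second track of $z_{n+1}$, so $\hat c_{i_{n+1}}=\fin(z_{n+1})$. This proves the claim.

Thus $y\mapsto(z_n)$ is a morphism from $Y_0$ to the inverse limit (\ref{limit}). It is injective, because the induction determined the gates, and determined all of $a_i,b_i,c_i$ for $i_n\leq i\leq i_{n+1}$ from $z_{n+1}$. Conversely, given a point $(z_n)$ of the inverse limit, define the gates by Lemma \ref{printer} and the columns $i_n$ by (\ref{induct}). Fill in each strip by (R1), computing $a$ from the right and then $b$ and $c$ from the left. The calculation above shows that every gate is defined on its argument, and that the result agrees with (\ref{induct}) at both ends of the strip. Adding the mirror and the {\sf void} columns gives a preimage of $(z_n)$ in $Y_0$. \done

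\subsection{The cellular automaton}

The next lemma reports errors to the origin without destroying information. Its pair of signals adapts a device used by Lukkarila \cite{lu}.

\begin{lemma}\label{rev}
Let $f$ and $g$ be CA on ${\cal B}^\Z$, and let $R\subset{\cal B}^\Z$ be an SFT on which $g\circ f$ is the identity. There is a reversible CA $\Phi$ such that, for every clopen $V\subset{\cal B}^\Z$, the shift on the set of bi-infinite $f$-orbits in $R\cap V$ is conjugate to an isolated set of $\Phi$.
\end{lemma}

\pf Give ${\cal B}$ the structure of an abelian group, and define
\[
\Theta(x,x'):=\big(x'+f(x),\ x-g(x'+f(x))\big).
\]
This is a reversible CA, and $\Theta(x,0)=(f(x),0)$ for $x\in R$. Call cell $i$ {\em bad} if $x'_i\neq0$ or a forbidden word of $R$ starts at $i$ in $x$. Add two binary tracks $\rho$ and $\lambda$. The CA $\Phi$ first exchanges $\rho_i$ and $\lambda_i$ at each bad cell. It then moves $\rho$ one cell right, moves $\lambda$ one cell left, and applies $\Theta$. Each of these operations is reversible. Let
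\[
U:=\{(x,x',\rho,\lambda) : x\in V,\ \rho_1=1,\ \lambda_0=0\}.
\]
Take a bi-infinite orbit in $U$. Let $H(i)$ be the statement that $\rho_{i+1}=1$ and $\lambda_i=0$ at all times, so that $H(0)$ holds. Assume $H(i)$. If cell $i+1$ were ever bad, it would send its $\rho$-value $1$ to $\lambda_i$. If cell $i$ were ever bad, it would send its $\lambda$-value $0$ to $\rho_{i+1}$. So neither cell is ever bad, and $H(i+1)$ and $H(i-1)$ follow.

Hence at all times $\rho\equiv1$, $\lambda\equiv0$, $x'=0$ and $x\in R\cap V$, and $x$ evolves by $f$. Conversely, every $f$-orbit in $R\cap V$ gives such an orbit of $\Phi$. \done

\noindent{\bf Proof of Theorem \ref{main}:} Clearly (2) implies (1), and (1) implies (3) by Lemma \ref{necessary}. Assume (3), with entropy less than $\log K$.

Each $\Gamma_q$ has radius one. On the arguments which occur in $Y_0$ it also has a left inverse of radius one, depending only on $q$. For instructions and {\sf delay} we use $G^-$, and for the other gates this is visible in the table. Because of the factor $\sigma^{-2}$ in (R1), the symbol $y_i(t)$ of any $y\in Y_0$ is therefore a fixed function of columns $i-1,i,i+1$ at times $t-3,t-2,t-1$. It is also a fixed function of these columns at times $t+1,t+2,t+3$. The factor $\sigma^{-2}$ plays the role of the diagonal reading in \cite{py}.

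Group three consecutive rows into one configuration. The two functions then define CA $f$ and $g$, which advance and retard the triples of rows of points of $Y_0$. The rules of $Y$ involve at most four consecutive rows. Let $R$ be the SFT of triples ${\bf y}$ such that $g(f({\bf y}))={\bf y}$, and such that the four rows given by ${\bf y}$ and $f({\bf y})$ violate no rule of $Y$. Then every bi-infinite $f$-orbit in $R$ gives a point of $Y$, and every point of $Y_0$ arises in this way. The objects $f$, $g$ and $R$ depend only on $K$. Let $\Phi_K$ be the CA given by Lemma \ref{rev}.

Choose $\ell$ so that $Z_{n_0}$ is defined by its words of length $\ell$. Let $V$ be the set of ${\bf y}$ with {\sf mirror} in cell $-1$, and for which the $u$-symbols of $a_0$ in the first rows of ${\bf y},f({\bf y}),\ldots,f^{\ell-1}({\bf y})$ form a word of $Z_{n_0}$. This set is clopen, and the $f$-orbits in $R\cap V$ correspond exactly to the points of $Y_0$. Now apply Lemma \ref{rev} and Proposition \ref{conj}. \done

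\noindent{\bf Proof of Theorem \ref{sft}:} (1) If $X$ has periodic points, replace it by its product with the dyadic odometer, which is aperiodic and effective and has the same entropy. Add to $Y$ the local rule that if $q_i={\sf mirror}$, then the $u$-track of $a_{i+1}$ lies in $Z_{n_0}$. In the new SFT, $Y_0$ is the set where $q_{-1}={\sf mirror}$. This is clopen and $\sigma_v$-invariant, and Proposition \ref{conj} applies.

(2) There is a nonempty SFT $Y'$ with a morphism $\pi':(Y',\sigma_v)\to(X,T)$. For a periodic orbit, take a finite SFT with constant rows. For an effective subshift, use the theorem of \cite{as,drs} that each effective subshift is a factor of the vertical action of a two-dimensional SFT. Map $Y\times Y'$ to $X$ using (1) on $Y_0\times Y'$, and using $\pi'$ on its complement. Both sets are clopen and $\sigma_v$-invariant, so this is a factor map. \done

\section{Examples}\label{examples}

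\subsection{Substitutions}

Let $\tau$ map each letter of ${\cal A}$ to a nonempty word, and let $X_\tau$ consist of the sequences all of whose words occur in some $\tau^n(a)$. The words of length at most $\ell$ in the $\tau^{n+1}(a)$, $a\in{\cal A}$, are determined by those in the $\tau^n(a)$. So this finite set is eventually periodic in $n$, and we can decide whether a given word ever occurs. Hence $X_\tau$ is effective.

\begin{corollary}
Every nonempty substitution subshift without periodic points is conjugate to an isolated set of a reversible CA.
\end{corollary}

Primitivity is not needed, so this covers the Chacon substitution and the other aperiodic substitutions considered at the end of \cite{py}.

\subsection{Odometers}

Every odometer embeds in a CA \cite{cy}, but only countably many can be isolated. Let $D(X)$ be the set of $m$ such that the rotation on $\Z/m\Z$ is a factor of $X$.

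\begin{corollary}
An infinite odometer $X$ is conjugate to an isolated set of a one-dimensional CA if and only if $D(X)$ is recursively enumerable.
\end{corollary}

\pf If $D(X)$ is r.e., let $m_k$ be the least common multiple of the first $k$ elements enumerated. Then $X$ is the inverse limit of the rotations on $\Z/m_k\Z$, and so is effective. Conversely, $m\in D(X)$ if and only if some block code maps $X$ into an SFT consisting of one orbit of length $m$. If $X$ is effective, this is r.e.\ by (E). \done

\subsection{Systems with periodic points}

Theorem \ref{main} fails without aperiodicity. The configurations fixed by $\Phi^p$ form an SFT, so a search in a finite graph decides whether ${\rm Inv}(U)$ has a point of least period $p$. Now let $A\subset\{2,3,\ldots\}$ be r.e.\ but undecidable. Take the binary subshift in which a $1$ at $t$ and the next $1$ at $t+p$ force the whole sequence to have period $p$, with $p\notin A$. It is effective and has zero entropy. For $p\geq2$ it has a point of least period $p$ exactly when $p\notin A$, so it cannot be isolated. Its product with the dyadic odometer can be.

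\subsection{Toeplitz systems}

We now prove Theorem \ref{counter}. A real number is {\em right-c.e.} if it is the infimum of a computable sequence of rationals, and {\em left-c.e.} if its negative is right-c.e. A number is computable if and only if it is both. We show that an SFT can map to certain systems only if a difference of two entropies is right-c.e.

Let $Y\subset{\cal B}^{\Z^2}$ be a nonempty SFT. After recoding, its rules involve only pairs of adjacent sites. Let ${\cal I}$ be the nonempty set of $\Z^2$-invariant probability measures on $Y$. Given a continuous function $d$ on $Y$ with finitely many values, put $d_i(t):=d(\sigma_h^i\sigma_v^ty)$. Fix $w\geq1$ such that $d$ depends only on $[-w,w]^2$. We write $h_\mu$ for the entropy rate in $t$ of processes such as $y_i$ and $d_i$, and $h_\mu(A\,|\,A'):=h_\mu(A,A')-h_\mu(A')$.

\begin{lemma}\label{rce}
The number $\sup_{\mu\in{\cal I}}h_\mu(y_0\,|\,d_0)$ is right-c.e. In particular, so is $\Psi:=\sup_{\mu\in{\cal I}}h_\mu(y_0)$.
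\end{lemma}

\pf Extend $d$ arbitrarily to all patterns on $[-w,w]^2$. Consider the probability distributions on patterns on $[-2^s-w,2^s+w]^2$ which obey the rules of $Y$ and have equal marginals on subrectangles that are translates of each other. They form a rational polytope ${\cal I}_s$. Put
\[
\psi_s:=2^{-s}H\big(y_0[0,2^s)\ \big|\ d_0[0,2^s)\big),
\]
where $H$ is Shannon entropy. The numbers $\alpha_s:=\max_{{\cal I}_s}\psi_s$ are uniformly computable.

By subadditivity, $\psi_s\leq\psi_r$ on ${\cal I}_s$ for $r\leq s$, and $h_\mu(y_0\,|\,d_0)=\inf_s\psi_s(\mu)$ for $\mu\in{\cal I}$. So the supremum is at most $\inf_s\alpha_s$. Conversely, a subsequence of maximizers converges to some $\mu\in{\cal I}$, and $\psi_r(\mu)\geq\inf_s\alpha_s$ for each $r$, by continuity of $\psi_r$. So the supremum equals $\inf_s\alpha_s$. For $\Psi$, take $d$ constant. \done

\begin{lemma}\label{column}
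Suppose that $d(y)=d(y')$ whenever $y,y'\in Y$ differ at finitely many sites. Then $h_\mu(d_0\,|\,y_0)=0$ for all $\mu\in{\cal I}$.
\end{lemma}

\pf Let $y,y'\in Y$ agree on the boundary of the rectangle $[1-w,N+w]\times[-w,t+w]$. Pasting the inside of $y'$ into $y$ gives a point of $Y$ which differs from $y$ at finitely many sites. So the boundary determines $d_1,\ldots,d_N$ on $[0,t]$. Hence, for every $\sigma_v$-invariant measure $\nu$ on $Y$ and every $N$,
\begin{equation}\label{ring}
h_\nu(d_1,\ldots,d_N)\leq2\log|{\cal B}|.
\end{equation}

Fix $j\geq w$ and put $L:=j+w$. Let $\nu$ be the measure under which each strip $[kL,(k+1)L]\times\Z$ has its $\mu$-distribution, and the two sides of each column $y_{kL}$ are conditionally independent given that column. This Markov chain of strips is $\sigma_v$-invariant. It is carried by $Y$, because each pair of adjacent sites lies in one strip. Since $d_{kL+j}$ depends only on the $k$th strip,
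\[
h_\nu(d_{kL+j}\,|\,d_j,d_{L+j},\ldots,d_{(k-1)L+j})\ \geq\ h_\nu(d_{kL+j}\,|\,y_0,\ldots,y_{kL})\ =\ h_\mu(d_j\,|\,y_0).
\]
Summing over $k$ and using (\ref{ring}), we get $h_\mu(d_j\,|\,y_0)=0$ for all $j\geq w$.

The numbers $\beta_N:=h_\mu(d_1,\ldots,d_N)$ increase, and by (\ref{ring}) they converge. Therefore
\[
h_\mu(d_0\,|\,y_0)\ \leq\ h_\mu(d_0\,|\,d_w,\ldots,d_N)+\sum_{j=w}^Nh_\mu(d_j\,|\,y_0)\ \leq\ \beta_{N+1}-\beta_{N-w+1},
\]
which tends to $0$. \done

The following systems are variants of Grillenberger's \cite{gr}. Let $p$ be a prime, and let $\eta_n$ be a computable nonincreasing sequence of nonnegative rationals, with limit $\eta$. Put $\ell_0:=1$. Let $\kappa_n$ be the least power of $p$ with $\kappa_n\geq12p\,2^{\ell_n\eta_n}$, and put $\ell_{n+1}:=\kappa_n\ell_n$.

Let ${\cal W}_0$ be an ordered alphabet of $\kappa_0$ letters. Consider the concatenations which use each word of ${\cal W}_n$ exactly once and begin with the least word. Let ${\cal W}_{n+1}$ consist of the first $\kappa_{n+1}$ of them in lexicographic order. There are enough, because
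\[
(\kappa_n-1)!\ \geq\ (\kappa_n/6)^{\kappa_n}\ \geq\ (2p)^{\kappa_n}2^{\ell_{n+1}\eta_n}\ \geq\ 12p^2\,2^{\ell_{n+1}\eta_{n+1}}\ >\ \kappa_{n+1}.
\]
Let $\Z_p$ denote the $p$-adic integers. Let $X(p,\eta)$ be the set of $(x,\theta)\in{\cal W}_0^\Z\times\Z_p$ such that $x[t,t+\ell_n)\in{\cal W}_n$ whenever $t+\theta\equiv0\pmod{\ell_n}$. With the map $(x,\theta)\mapsto(\sigma x,\theta+1)$, this system is effective, uniformly in $p$ and $(\eta_n)$.

\begin{lemma}\label{toeplitz}
\begin{enumerate}
\item The subshift formed by the sequences $x$ is uniquely ergodic and has entropy $\eta$.
\item If $(x,\theta)$ and $(x',\theta)$ lie in $X(p,\eta)$ and $x\neq x'$, then $x$ and $x'$ differ in infinitely many places.
\item $X(p,\eta)$ is minimal, and some fibre over $\Z_p$ is a single point.
\end{enumerate}
\end{lemma}

\pf (1) Each word of ${\cal W}_{n+1}$ uses each word of ${\cal W}_n$ once, so all words have uniform frequencies. The subshift has at least $\kappa_n$ words of length $\ell_n$, and at most $\ell_n\kappa_n^{k+1}$ words of length $k\ell_n$. So its entropy is $\lim\ell_n^{-1}\log\kappa_n=\eta$.

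(2) Distinct permutations differ in at least two positions. By induction, distinct words of ${\cal W}_n$ differ in at least $2^n$ places.

(3) A window of length at most $\ell_n$ lies in an aligned word $WW'$, where $W\in{\cal W}_{n+1}$ and $W'$ is the least word of ${\cal W}_n$. Every such $WW'$ occurs, aligned, in every point. This gives minimality. Now take $\theta$ whose digits in the mixed base $(\kappa_n)$ are alternately $0$ and $1$. The ${\cal W}_n$-blocks containing the origin exhaust $\Z$, and every second one is the least word of ${\cal W}_n$. So $\theta$ determines $x$. \done

\noindent{\bf Proof of Theorem \ref{counter}:} We need a left-c.e.\ number which is complete in Solovay's sense, as Chaitin's $\Omega$ is (see \cite{chkw}). Let $\omega_1,\omega_2,\ldots$ be a uniform enumeration of the left-c.e.\ numbers in $[0,1]$, and put $\Omega:=\sum_k2^{-k}\omega_k$. Then $\Omega$ and each $2^k\Omega-\omega_k$ are left-c.e. It follows that
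\begin{equation}\label{solovay}
\mbox{if $\omega$ is left-c.e., then so is $j\Omega-\omega$ for all large integers $j$.}
\end{equation}
Since some left-c.e.\ numbers are not computable, $\Omega$ is not computable. In particular it is irrational. Let $\Omega_s$ be a computable nondecreasing sequence of rationals with limit $\Omega$.

Choose $j_0\geq 1$ with $\sum_{j\geq j_0}j4^{-j}<\epsilon$. Enumerate without repetition the pairs $(j,q)$ such that $j\geq j_0$ and, for some $s$, $q$ is the least multiple of $4^{-j}$ exceeding $\Omega_s$. To the $r$th pair attach the system $X(p,\eta)$, where $p$ is the $r$th prime and $\eta_n:=j\max(q-\Omega_n,0)$. Let $X$ be the product of these systems. It is effective.

For each $j$, exactly one pair $(j,q_j)$ has $q_j>\Omega$. Its system has entropy $j(q_j-\Omega)<j4^{-j}$, and the systems of the other pairs have entropy zero. So $X$ has entropy less than $\epsilon$.

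The system $X$ factors onto the minimal rotation on $\prod_p\Z_p$. By Lemma \ref{toeplitz}(3), the points which are alone in their fibres are dense in each $X(p,\eta)$, and hence in $X$. Every subsystem of $X$ maps onto $\prod_p\Z_p$, so it contains all these points. Thus $X$ is minimal. Being infinite, it is a Cantor system.

Suppose that there is a morphism $(Y,\sigma_v)\to X$. Fix $j\geq j_0$. Let $(x,\theta)$ be the image of $y$ in the system attached to $(j,q_j)$, and put $d(y):=x(0)$. If $y$ and $y'$ differ at finitely many sites, their images are asymptotic in both time directions. So the images have the same $\theta$, and their sequences differ in finitely many places. By Lemma \ref{toeplitz}(2), $d(y)=d(y')$.

Lemma \ref{column} now gives $h_\mu(y_0\,|\,d_0)=h_\mu(y_0)-h_\mu(d_0)$ for all $\mu\in{\cal I}$. By Lemma \ref{toeplitz}(1) and the variational principle, $h_\mu(d_0)=j(q_j-\Omega)$ for all $\mu\in{\cal I}$. So $\Psi-j(q_j-\Omega)$ is right-c.e., by Lemma \ref{rce}. As $q_j$ is rational, $\Psi+j\Omega$ is right-c.e.\ for every $j\geq j_0$.

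On the other hand $-\Psi$ is left-c.e., so by (\ref{solovay}), $\Psi+j\Omega$ is left-c.e.\ for all large $j$. It is therefore computable for all large $j$. Subtracting two consecutive values shows that $\Omega$ is computable, a contradiction. \done

\noindent{\bf Remark}: The systems of Theorem \ref{counter} are adic systems with computable diagrams, so Theorem \ref{main} isolates them. Thus the restriction to the clopen set $Y_0$ in Theorem \ref{sft}(1) cannot be removed. Two questions are left open. Which effective systems with periodic points can be isolated in a one-dimensional CA? Which minimal effective systems of finite entropy are factors of the vertical action of a two-dimensional SFT?

{\footnotesize
\begin{thebibliography}{CHKW01}

\bibitem[AS13]{as}
N.~Aubrun and M.~Sablik.
\newblock Simulation of effective subshifts by two-dimensional subshifts of finite type.
\newblock {\em Acta Appl. Math.}, 126:35--63, 2013.

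\bibitem[Bar89]{ba}
D.~A. Barrington.
\newblock Bounded-width polynomial-size branching programs recognize exactly those languages in $NC^1$.
\newblock {\em J. Comput. System Sci.}, 38:150--164, 1989.

\bibitem[BC92]{bc}
M.~Ben-Or and R.~Cleve.
\newblock Computing algebraic formulas using a constant number of registers.
\newblock {\em SIAM J. Comput.}, 21:54--58, 1992.

\bibitem[Ben89]{be}
C.~H. Bennett.
\newblock Time/space trade-offs for reversible computation.
\newblock {\em SIAM J. Comput.}, 18:766--776, 1989.

\bibitem[BSS23]{bss}
S.~Barbieri, M.~Sablik, and V.~Salo.
\newblock Soficity of free extensions of effective subshifts.
\newblock arXiv:2309.02620, 2023.

\bibitem[CHKW01]{chkw}
C.~Calude, P.~Hertling, B.~Khoussainov, and Y.~Wang.
\newblock Recursively enumerable reals and Chaitin $\Omega$ numbers.
\newblock {\em Theoret. Comput. Sci.}, 255:125--149, 2001.

\bibitem[CPY07]{cpy}
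E.~M. Coven, M.~Pivato, and R.~Yassawi.
\newblock Prevalence of odometers in cellular automata.
\newblock {\em Proc. Amer. Math. Soc.}, 135:815--821, 2007.

\bibitem[CY09]{cy}
E.~M. Coven and R.~Yassawi.
\newblock Embedding odometers in cellular automata.
\newblock {\em Fund. Math.}, 206:131--138, 2009.

\bibitem[DRS10]{drs}
B.~Durand, A.~Romashchenko, and A.~Shen.
\newblock Effective closed subshifts in 1D can be implemented in 2D.
\newblock In {\em Fields of Logic and Computation}, volume 6300 of {\em Lecture Notes in Comput. Sci.}, pages 208--226. Springer, 2010.

\bibitem[Gri73]{gr}
C.~Grillenberger.
\newblock Constructions of strictly ergodic systems I. Given entropy.
\newblock {\em Z. Wahrsch. Verw. Gebiete}, 25:323--334, 1973.

\bibitem[Hoc09a]{h1}
M.~Hochman.
\newblock On the dynamics and recursive properties of multidimensional symbolic systems.
\newblock {\em Invent. Math.}, 176:131--167, 2009.

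\bibitem[Hoc09b]{h2}
M.~Hochman.
\newblock A note on universality in multidimensional symbolic dynamics.
\newblock {\em Discrete Contin. Dyn. Syst. Ser. S}, 2:301--314, 2009.

\bibitem[Hoc16]{h3}
M.~Hochman.
\newblock Multidimensional shifts of finite type and sofic shifts.
\newblock In {\em Combinatorics, Words and Symbolic Dynamics}. Cambridge University Press, 2016.

\bibitem[HPS92]{hps}
R.~H. Herman, I.~F. Putnam, and C.~F. Skau.
\newblock Ordered Bratteli diagrams, dimension groups and topological dynamics.
\newblock {\em Internat. J. Math.}, 3:827--864, 1992.

\bibitem[Kri82]{kr}
W.~Krieger.
\newblock On the subsystems of topological Markov chains.
\newblock {\em Ergodic Theory Dynam. Systems}, 2:195--202, 1982.

\bibitem[LMT00]{lmt}
K.-J. Lange, P.~McKenzie, and A.~Tapp.
\newblock Reversible space equals deterministic space.
\newblock {\em J. Comput. System Sci.}, 60:354--367, 2000.

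\bibitem[Luk10]{lu}
V.~Lukkarila.
\newblock Sensitivity and topological mixing are undecidable for reversible one-dimensional cellular automata.
\newblock {\em J. Cell. Autom.}, 5:241--272, 2010.

\bibitem[PY10]{py}
M.~Pivato and R.~Yassawi.
\newblock Embedding Bratteli-Vershik systems in cellular automata.
\newblock {\em Ergodic Theory Dynam. Systems}, 30:1561--1572, 2010. arXiv:0710.3608.

\end{thebibliography}
}

\end{document}
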